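\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathbb C}
\newcommand{\NM}{\mathbb N}
\newcommand{\RM}{\mathbb R}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\KM}{\mathbb K}
\newcommand{\Ab}{\mathcal A_b}
\newcommand{\Ah}{\hat{\mathcal A}}
\newcommand{\Ai}{\hat{\mathcal A}_i}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathfrak G}
\newcommand{\Ho}{\mathring H}
\newcommand{\Do}{\mathring D}
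\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sE}{\mathsf E}
\newcommand{\sA}{\mathsf A}
\newcommand{\su}{\mathsf u}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Wind}{Wind}
\DeclareMathOperator{\Op}{Op}

\title{Bulk-edge correspondence for arbitrary self-adjoint extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kellendonk and Stoiber computed the contribution of a boundary condition to the K-theoretic bulk-edge correspondence under the assumption of resolvent-affiliation. We remove that assumption. For elliptic operators of any order and in any dimension, with disorder and magnetic field, we decide for every affiliated self-adjoint extension whether its edge class exists, and we compute the class whenever it does. The correction to the bulk term is a Maslov class formed from the von Neumann unitary and the compression of the potential to a deficiency subspace. A second version needs no ellipticity and allows unbounded perturbations. For an $N\times N$ system of order $m$ on the half-plane with a local boundary condition, which may have variable coefficients and be arbitrarily degenerate, the dependence of the correction on a continuous potential is given by two finite-dimensional Morse indices. The relative Hatsugai relation then fails by at most $mN/2$. This bound is attained, and there is no bound at all for potentials which are merely bounded.
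\end{abstract}

\tableofcontents

\section{Introduction}

The bulk-edge correspondence predicts the edge conductance of a topological insulator from its Fermi projection. It is a theorem for lattice models and for magnetic Schr\"odinger operators with Dirichlet conditions \cite{Hat,KSB,PS}. For general differential operators the edge conductance also depends on the boundary condition \cite{GL,GJT}. Kellendonk and Stoiber \cite{KS} have given a K-theoretic description of this dependence which is stable under disorder, but which applies only to a regular class of boundary conditions. In this work we treat the remaining ones.

Let us recall the setting. Edge, half-space and bulk observables form an exact sequence
\begin{equation}\label{eq:ses}
0\to\Ee\to\Ah\stackrel{q}{\to}\Ab\to0
\end{equation}
with boundary map $\partial:K_0(\Ab)\to K_1(\Ee)$. A self-adjoint operator $\hat H$ affiliated to $\Ah$ has an edge class $[\hat H]_1\in K_1(\Ee)$ if it is invertible modulo $\Ee$. Two invertible bulk operators whose bounded transforms differ by an element of $\Ab$ have a relative class $[H,H']_0\in K_0(\Ab)$. Let $D$ be an invertible elliptic bulk operator and $\Do$ its symmetric restriction to a half-space. Boundary conditions correspond to von Neumann unitaries $u$, which map the deficiency subspace $\Ran e_-$ onto the deficiency subspace $\Ran e_+$. The main formula of \cite[Theorem 4.13]{KS} is
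\begin{equation}\label{eq:KS}
[\Do_u+\hat V]_1=\partial[H_V,D]_0+[\Do_{u_0}]_1+[1-e_++uu_0^*]_1,\qquad H_V=D+q(\hat V).
\end{equation}
It assumes that $\Do$ is affiliated to $\Ah$, that there is a reference extension $\Do_{u_0}$ with resolvent in $\Ah$, and that the resolvent of $\Do_u$ lies in $\Ah$ as well.

The last condition, called resolvent-affiliation, forces all edge bands to run off to infinite energy. It excludes the zigzag condition for the Dirac operator and every other boundary condition with an asymptotically flat edge band. In those cases the last term of \eqref{eq:KS} is undefined, although the edge class often exists. We replace that term by the following one.

\begin{definition}\label{def:mu}
A unitary multiplier $U$ of $\Ah$ is \emph{admissible} if $1+U$ is invertible modulo $\Ee$. For $0<\epsilon\le\pi$ let $g_\epsilon(-e^{\imath t})=-e^{\imath\pi t/\epsilon}$ if $|t|\le\epsilon$, and $g_\epsilon(-e^{\imath t})=1$ if $\epsilon\le|t|\le\pi$. For admissible $U$ and small $\epsilon$ one has $g_\epsilon(U)\in1+\Ee$, and we set
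$$\mu(U)=[g_\epsilon(U)]_1\in K_1(\Ee).$$
A unitary $Z$ in the corner cut out by a projection $e$ is identified with $Z+1-e$.
\end{definition}

Thus $\mu(U)$ is the spectral flow of $U$ through $-1$, a Maslov index with values in K-theory. Denote by $\Cc(H)=(H-\imath)(H+\imath)^{-1}$ the Cayley transform. Our first result combines Theorems~\ref{th:elliptic} and~\ref{th:aff} of the main text.

\begin{theorem}\label{th:main}
Let $D$ be an invertible covariant elliptic differential operator on $\RM^d$, of any order, with a constant magnetic field.
\begin{enumerate}
\item[(i)] $\Do$ is affiliated to $\Ah$, and $u_0=e_+(1+\Cc(\Do)^*)^{-1}e_-$ defines an invertible resolvent-affiliated extension.
\item[(ii)] Let $\Do_u$ be any affiliated self-adjoint extension and $\hat V$ any bounded self-adjoint multiplier of $\Ah$ for which $H_V$ is invertible. The edge class of $\Do_u+\hat V$ exists if and only if
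$$Z=-u\,u_0^*\,\Cc(e_+\hat Ve_+)$$
is admissible, and then
\begin{equation}\label{eq:main}
[\Do_u+\hat V]_1=\partial[H_V,D]_0+\mu(Z).
\end{equation}
\end{enumerate}
\end{theorem}

So the first two assumptions behind \eqref{eq:KS} always hold, the third is not needed, and the reference term can be taken to be zero. For resolvent-affiliated $\Do_u$ one recovers \eqref{eq:KS}. Otherwise the correction can depend on the potential, through the Toeplitz operator $e_+\hat Ve_+$. The same formula holds for interfaces (Corollary~\ref{cor:interface}). Theorem~\ref{th:general} is a version without ellipticity which also allows unbounded perturbations.

How large can the new effect be? In two dimensions let $\sigma_e(\hat V)$ be the edge conductance of $\Do_u+\hat V$ and $\sigma_b(\hat V)$ the relative Chern number of $H_V$ and $D$. By \eqref{eq:KS}, their difference does not depend on $\hat V$ if $\Do_u$ is resolvent-affiliated. The general answer for local boundary conditions is Theorem~\ref{th:local}.

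\begin{theorem}\label{th:intro-local}
Let $d=2$ and let $D$ be an $N\times N$ system of order $m$. Let $\Do_u$ be an affiliated extension given by $mN/2$ differential boundary conditions with smooth coefficients. These may have any order and need not be elliptic or normal. As $\hat V$ ranges over the potentials which are continuous up to the boundary and for which both invariants exist,
$$\sigma_e(\hat V)-\sigma_b(\hat V)+\nu_+(\hat V)-\nu_-(\hat V)$$
is constant. Here $\nu_\pm(\hat V)$ count the negative eigenvalues of two Hermitian matrices attached to a single generic boundary point. The sizes of these matrices add up to at most $mN/2$. Hence $\sigma_e-\sigma_b$ varies by at most $mN/2$.
\end{theorem}

In Section~\ref{sec:examples} we show that this is optimal. The bound is attained for all $m$ and $N$ with $mN$ even, which is necessary for ellipticity. For the Laplacian with one fixed local boundary condition, bounded potentials which are smooth in the open half-plane produce arbitrarily many edge channels without changing the bulk. In three dimensions, even smooth potentials produce infinitely many edge classes.

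The closest work besides \cite{KS} is that of Bal \cite{Bal}. He proves an absolute bulk-edge formula in two dimensions for operators and boundary conditions which are invariant under translations along the edge. It includes degenerate conditions, and he finds a window of at most $mN/2+1$ values as a pointwise boundary condition varies. Stability under perturbations that break translation invariance is obtained there for Shapiro--Lopatinskii conditions. The anomaly of the zigzag condition for the Dirac--Landau operator was computed in \cite{BCLRS}.

Several of our tools have a history. The identification of spectral flow with a Maslov index of boundary data is due, in abstract form, to Booss-Bavnbek and Furutani \cite{BF}. Prokhorova \cite{Pro} treats families, and Wahl \cite{Wahl} defines both notions over $C^*$-algebras. The comparison with the extension defined by $\Ker\Ho^*$ comes from the theory of Krein, Vishik and Birman, see \cite{Gr68}. That a potential moves the essential spectrum of such an extension through a Toeplitz operator is known for the Krein Laplacian \cite{BR}. What we add is the link to the bulk class, and its evaluation without ellipticity of the boundary condition or translation invariance.

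We consider complex K-theory only, and we always assume that the self-adjoint extension is affiliated, since otherwise the classes above have no meaning. The constant in Theorem~\ref{th:intro-local} is determined by \eqref{eq:main}, but we do not give a symbol formula for it.

\section{Self-adjoint extensions and invertibility modulo an ideal}

\subsection{Conventions}

We fix an exact sequence \eqref{eq:ses} and absorb matrix sizes into the algebras. Let $\Mm$ be the multiplier algebra of $\Ah$ and $\pi:\Mm\to\Mm/\Ah$ the quotient map. The map $q$ extends to bounded and unbounded multipliers. Since $\Ah\cap\Ker q=\Ee$, the pair $(q,\pi)$ is faithful on $\Mm/\Ee$. Therefore
\begin{equation}\label{eq:inv}
x\in\Mm\text{ is invertible modulo }\Ee\iff q(x)\text{ and }\pi(x)\text{ are invertible.}
\end{equation}
As in \cite{KS}, affiliated operators are also called multipliers and $F(H)=H(1+H^*H)^{-1/2}$. Two self-adjoint bulk multipliers are \emph{comparable} if $F(H)-F(H')\in\Ab$. A self-adjoint multiplier $\hat H$ is invertible modulo an ideal exactly when $1+\Cc(\hat H)$ is. For $\hat V=\hat V^*\in\Mm$ we have
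\begin{equation}\label{eq:res}
(\hat H+\hat V+\imath)^{-1}=\varrho\,(1+\hat V\varrho)^{-1},\qquad\varrho=(\hat H+\imath)^{-1},
\end{equation}
where $1+\hat V\varrho$ is invertible in $\Mm$.

Let $\Ho$ be a symmetric $\Ah$-multiplier and $R=(1+\Ho^*\Ho)^{-1}$. The operators $J_\pm=F(\Ho)\pm\imath R^{1/2}$ are isometries in $\Mm$, and the Cayley transform of $\Ho$ is the partial isometry $c=J_-J_+^*$. The projections onto $\Ker(\Ho^*\pm\imath)$ are $e_+=1-cc^*$ and $e_-=1-c^*c$. A \emph{von Neumann unitary} is an element $u\in\Mm$ with $u^*u=e_-$ and $uu^*=e_+$. The affiliated self-adjoint extensions of $\Ho$ are exactly the operators $\Ho_u$ with $\Cc(\Ho_u)=c+u$, see \cite{WN} and \cite[Theorem 2.19]{KS}. We always assume that $q(\Ho)$ is self-adjoint. Then $q(e_\pm)=q(u)=0$.

\subsection{Invertible extensions}

The element $w(c)$ in the next lemma is a value of the Liv\v{s}ic characteristic function. We shall use it both in $\Mm$ and in $\Mm/\Ah$.

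\begin{lemma}\label{lem:char}
Let $c$ be a partial isometry in a unital $C^*$-algebra, $p=c^*c$, $e_-=1-p$ and $e_+=1-cc^*$.
\begin{enumerate}
\item[(i)] $1+c$ is invertible if and only if $a=(1+c)p$ satisfies $a^*a\ge\delta p$ for some $\delta>0$.
\item[(ii)] In that case $w=w(c):=-e_+(1+c^*)^{-1}e_-$ satisfies $w^*w=e_-$ and $ww^*=e_+$.
\item[(iii)] Let $u^*u=e_-$ and $uu^*=e_+$. Then $1+c+u$ is invertible if and only if $1+c$ is invertible and $e_+-uw^*$ is invertible in the corner of $e_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Necessity is clear. Conversely, $pa+(pa)^*=a^*a$, so $pa$ has strictly positive real part in the corner of $p$ and is invertible there. Since $(1+c)e_-=e_-$, the element $1+c$ is triangular with respect to $p+e_-$, with diagonal entries $pa$ and $e_-$.

(ii) From $e_+=(1+c)+(1+c^*)-(1+c)(1+c^*)$ we get
$$(1+c)^{-1}e_+(1+c^*)^{-1}=(1+c^*)^{-1}+(1+c)^{-1}-1.$$
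Compress to $e_-$ and use $(1+c)^{-1}e_-=e_-$ to obtain $w^*w=e_-$. Exchanging $c$ and $c^*$ gives $ww^*=e_+$.

(iii) If $1+c+u$ is invertible, then so is $1+c$ by (i), because $a=(1+c+u)p$. If $1+c$ is invertible, then $1+c+u=(1+u(1+c)^{-1})(1+c)$. The first factor is triangular with respect to $e_++(1-e_+)$, with diagonal entries $e_+-uw^*$ and $1-e_+$.
\end{proof}

\subsection{Elliptic multipliers}

We call $\Ho$ \emph{elliptic} if $(1+\Ho^*\Ho)^{-1}\in\Ah$. This condition does not involve any boundary condition.

\begin{proposition}\label{prop:crit}
Let $\Ho$ be elliptic.
\begin{enumerate}
\item[(i)] $\Ho_u$ is resolvent-affiliated if and only if $u-e_+\in\Ee$.
\item[(ii)] If $\|\Ho\psi\|\ge\delta\|\psi\|$ on $\Dom\Ho$ for some $\delta>0$, then $u_0=-w(c)$ defines an invertible resolvent-affiliated extension.
\item[(iii)] Let $\Ho_{u_0}$ be resolvent-affiliated. Let $\hat V=\hat V^*\in\Mm$ be such that $q(\Ho)+q(\hat V)$ is invertible, and put $T=e_+\hat Ve_+$. Then $\Ho_u+\hat V$ is invertible modulo $\Ee$ if and only if $-uu_0^*\Cc(T)$ is admissible. Here $\Cc(T)$ is formed in $e_+\Mm e_+$.
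\end{enumerate}
\end{proposition}

\begin{proof}
Ellipticity gives $\pi(J_+)=\pi(J_-)$. Hence $\pi(e_+)=\pi(e_-)=:e$ and $\pi(c)=1-e$.

(i) Resolvent-affiliation means $\pi(c+u)=1$, that is $\pi(u)=e$. Moreover $q(u-e_+)=0$.

(ii) We have $(1+c)(\Ho+\imath)\psi=2\Ho\psi$, so $1+c$ is invertible by Lemma~\ref{lem:char}(i). Part (iii) of that lemma shows that $\Ho_{u_0}$ is invertible. Finally $\pi(u_0)=e(2-e)^{-1}e=e$.

(iii) By \eqref{eq:inv} both conditions can be checked in $\Mm/\Ah$. We compute there and omit $\pi$. By \eqref{eq:res}, invertibility of $\Ho_u+\hat V$ is equivalent to that of
$$X=2(\Ho_u+\hat V)(\Ho_u+\imath)^{-1}=2(1-e)+e+u-\imath\hat V(e-u).$$
This element is triangular, since $X(1-e)=2(1-e)$. Its other diagonal entry is
$$eXe=(e-\imath T)+(e+\imath T)u=(e-\imath T)\big(e-\Cc(T)u\big).$$
As $u_0=e$ in the quotient, $eXe$ is invertible if and only if $e-uu_0^*\Cc(T)$ is.
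\end{proof}

\section{K-theory}

Let $\Theta$ be a smooth increasing odd function which equals $\pm1$ outside a sufficiently small interval around $0$. The edge class is $[\hat H]_1=[-e^{\imath\pi\Theta(\hat H)}]_1$. Let $p,p'$ be projections in the multiplier algebra of $\Ab$ with $p-p'\in\Ab$, and let $b,b'\in\Mm$ be self-adjoint lifts with $b-b'\in\Ah$. Then by \cite[Proposition 3.10]{KS}
\begin{equation}\label{eq:bdry}
\partial[p,p']_0=[e^{-2\pi\imath b}e^{2\pi\imath b'}]_1 .
\end{equation}
The class $[H,H']_0$ is that of the two Fermi projections.

\begin{lemma}\label{lem:mu}
The class $\mu(U)$ does not depend on the small number $\epsilon$, and it has the following properties.
\begin{enumerate}
\item[(i)] It is constant on norm-continuous paths of admissible unitaries, and it vanishes if $1+U$ is invertible.
\item[(ii)] If $U$ is admissible and $U'$ is a unitary with $U-U'\in\Ee$, then $\mu(U)-\mu(U')=[UU'^*]_1$.
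\item[(iii)] If $\hat H$ is invertible modulo $\Ee$, then $[\hat H]_1=\mu(\Cc(\hat H))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g_\epsilon$ depends continuously on $\epsilon$, and one $\epsilon$ works along a compact path. This gives the first claim and (i). For (ii), the unitaries $g_\epsilon(U)g_\epsilon(U')^*$ lie in $1+\Ee$ for all $\epsilon\le\pi$, and $g_\pi$ is the identity. For (iii), the functions $g_\epsilon\circ\Cc$ and $-e^{\imath\pi\Theta}$ both equal $1$ outside a small interval around $0$ and wind once counterclockwise inside it.
\end{proof}

\subsection{Relative bulk-boundary correspondence along paths}

In \cite[Theorem 3.15]{KS} the bounded transforms of the two half-space operators must differ by an element of $\Ah$. That is hard to check if their domains differ. We show that control of the resolvents along a path is enough.

\begin{proposition}\label{prop:path}
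Let $(\hat H_t)_{t\in[0,1]}$ be a norm-resolvent continuous path of self-adjoint multipliers which are invertible modulo $\Ah$. Assume that the operators $H_t=q(\hat H_t)$ are mutually comparable, that $F(H_t)$ is norm-continuous, and that $H_0,H_1$ are invertible. Then
$$[\hat H_1]_1-[\hat H_0]_1=\partial[H_1,H_0]_0 .$$
\end{proposition}

\begin{proof}
Both edge classes exist by \eqref{eq:inv}. By compactness we can choose $\Theta$ such that $a_t=\frac12(1-\Theta(\hat H_t))$ is a projection modulo $\Ah$ for all $t$, and such that $q(a_0),q(a_1)$ are the Fermi projections. The path $a_t$ need not be continuous. However, $U_t=e^{-2\pi\imath a_t}\in1+\Ah$ is continuous, since $U_t-1$ is a $C_0$-function of $\hat H_t$.

The path $q(a_t)-q(a_0)$ is continuous in $\Ab$. Lifting it, we obtain a continuous self-adjoint path $b_t\in a_0+\Ah$ with $b_0=a_0$ and $q(b_t)=q(a_t)$. Then $U_t'=e^{-2\pi\imath b_t}$ lies in $1+\Ah$ and $q(U_t')=q(U_t)$. So $U_tU_t'^*$ is a continuous path in $1+\Ee$ which starts at $1$. Hence $[\hat H_1]_1=[U_1]_1=[U_1']_1$. By \eqref{eq:bdry}, $[U_1']_1-[U_0]_1=\partial[H_1,H_0]_0$.
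\end{proof}

\subsection{Comparison of arbitrary self-adjoint extensions}

\begin{lemma}\label{lem:deform}
Let $\hat V=\hat V^*\in\Mm$ and let $w$ be a von Neumann unitary for $\Ho$. Assume that, for every $u$, the operator $\Ho_u+\hat V$ is invertible modulo $\Ee$ if and only if $-uw^*$ is admissible. Then for each such $u$
$$[\Ho_u+\hat V]_1=[\Ho_{-w}+\hat V]_1+\mu(-uw^*).$$
\end{lemma}

\begin{proof}
Put $Z=-uw^*$ and $u_\epsilon=-g_\epsilon(Z)w$, so that $u_\pi=u$. Since $g_\epsilon^{-1}(-1)=\{-1\}$, each $-u_\epsilon w^*=g_\epsilon(Z)$ is admissible. By \eqref{eq:res} and Lemma~\ref{lem:mu}, the class $[\Ho_{u_\epsilon}+\hat V]_1$ is independent of $\epsilon$. For small $\epsilon$ we have $u_\epsilon+w\in\Ee$. By \eqref{eq:res} again,
$$t\mapsto\Cc(\Ho_{u_\epsilon}+t\hat V)\,\Cc(\Ho_{-w}+t\hat V)^*$$
is then a continuous path in $1+\Ee$. At $t=0$ it equals $1-e_++g_\epsilon(Z)$. At $t=1$ its class is $[\Ho_{u_\epsilon}+\hat V]_1-[\Ho_{-w}+\hat V]_1$ by Lemma~\ref{lem:mu}(ii).
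\end{proof}

We first compare operators which may differ both in the bulk and in their boundary conditions. No ellipticity is assumed.

\begin{theorem}\label{th:general}
Let $(\Ho_t)_{t\in[0,1]}$ be symmetric multipliers with norm-continuous Cayley transforms $c_t$, such that all $1+\pi(c_t)$ are invertible. Let $H_t=q(\Ho_t)$ be as in Proposition~\ref{prop:path}. For $j=0,1$ let $\hat H_j$ be an extension of $\Ho_j$ which is invertible modulo $\Ee$, with von Neumann unitary $v_j$. Then there is a continuous path of von Neumann unitaries $w_t$ with $\pi(w_t)=w(\pi(c_t))$. For every such path
$$[\hat H_1]_1-[\hat H_0]_1=\partial[H_1,H_0]_0+\mu(-v_1w_1^*)-\mu(-v_0w_0^*).$$
\end{theorem}

\begin{proof}
Choose continuous paths of unitaries $\tau_\pm(t)\in\Mm$, starting at $1$, which conjugate $e_\pm(0)$ to $e_\pm(t)$. Then $\pi(\tau_+^*)\,w(\pi(c_t))\,\pi(\tau_-v_0^*)$ is a path of unitaries in the corner of $\pi(e_+(0))$. By Lemma~\ref{lem:char}(iii) its initial point does not have $1$ in its spectrum, so it is an exponential. The path therefore lifts to a path $y_t$ of unitaries in $e_+(0)\Mm e_+(0)$, and $w_t=\tau_+y_tv_0\tau_-^*$ is as required.

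Now take any such path. By Lemma~\ref{lem:char}(iii) all extensions $(\Ho_t)_{-w_t}$ are invertible modulo $\Ah$. Proposition~\ref{prop:path} gives
$$[(\Ho_1)_{-w_1}]_1-[(\Ho_0)_{-w_0}]_1=\partial[H_1,H_0]_0.$$
At the two endpoints the bulk is invertible. There \eqref{eq:inv} and Lemma~\ref{lem:char}(iii) verify the hypothesis of Lemma~\ref{lem:deform} with $\hat V=0$. That lemma finishes the proof.
\end{proof}

For a constant path we get $[\Ho_u]_1-[\Ho_v]_1=\mu(-uw^*)-\mu(-vw^*)$ whenever the left side is defined. If $u-v\in\Ee$, Lemma~\ref{lem:mu}(ii) reduces this to the formula of \cite[Proposition 3.18]{KS}. In the elliptic case $w$ can be written down.

\begin{theorem}\label{th:elliptic}
Let $\Ho$ be elliptic with $D=q(\Ho)$ invertible, and let $\Ho_{u_0}$ be resolvent-affiliated. Let $\hat V=\hat V^*\in\Mm$ be such that $H_V=D+q(\hat V)$ is invertible. For any von Neumann unitary $u$, the operator $\Ho_u+\hat V$ is invertible modulo $\Ee$ if and only if $Z=-uu_0^*\Cc(e_+\hat Ve_+)$ is admissible. In that case
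$$[\Ho_u+\hat V]_1=\partial[H_V,D]_0+[\Ho_{u_0}]_1+\mu(Z).$$
\end{theorem}

\begin{proof}
The criterion is Proposition~\ref{prop:crit}(iii). With $T=e_+\hat Ve_+$ it says that Lemma~\ref{lem:deform} applies to $w=\Cc(T)^*u_0$. The von Neumann unitaries $u_t=-\Cc(tT)^*u_0$ join $u_0$ to $-w$. Since $T$ is bounded,
$$-u_tw^*=\exp\big(2\imath(\arctan T-\arctan tT)\big)$$
never has $-1$ in its spectrum. Thus all $\Ho_{u_t}+\hat V$ are invertible modulo $\Ee$, and $[\Ho_{-w}+\hat V]_1=[\Ho_{u_0}+\hat V]_1$. Finally, $\hat V(\Ho_{u_0}+\imath)^{-1}\in\Ah$. So the last class equals $[\Ho_{u_0}]_1+\partial[H_V,D]_0$ by \cite[Proposition 2.10 and Theorem 3.15]{KS}.
\end{proof}

If $\Ho_u$ is resolvent-affiliated, then $Z$ agrees with $-\Cc(T)$ modulo $\Ee$, and $-1\notin\spec(-\Cc(T))$. Lemma~\ref{lem:mu} then gives $\mu(Z)=[1-e_++uu_0^*]_1$, which is \eqref{eq:KS}.

\section{Applications to differential operators}

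We use the algebras of \cite[Section 4]{KS}. Let $\Omega$ be a compact metrizable $\RM^d$-space with an invariant probability measure of full support. The bulk algebra $\Ab$ consists of the $N\times N$ matrices over the crossed product of $C(\Omega)$ by $\RM^d$, twisted by a constant magnetic field. The interface algebra $\Ai\supset\Ab$ is formed in the same way from $\Omega\times[-\infty,\infty]$. Its elements are covariant families of operators on $L^2(\RM^d,\CM^N)$, indexed by $\omega\in\Omega$. The projections $P_\pm$ onto $\{\pm x_d>0\}$ are multipliers of $\Ai$ \cite[Lemma 4.3]{KS}. We have $\Ah=P_+\Ai P_+$, and $q$ is evaluation at $x_d=+\infty$.

Let
$$D_\omega=\sum_{|I|\le m}c_I(x\triangleright\omega)\nabla_A^I,\qquad c_I\in M_N(C^\infty(\Omega)),\quad m\ge1,$$
be formally self-adjoint, with principal symbol invertible for all $\omega$ and all $\xi\ne0$. By the standard elliptic estimates, $D_\omega$ is self-adjoint on the magnetic Sobolev space $H^m_A$, with graph norm equivalent to the Sobolev norm. Interior estimates hold with constants independent of the position. All estimates below are uniform in $\omega$. Let $\Do$ be the closure of the restriction of $D$ to $C_c^\infty(\{x_d>0\})$.

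\subsection{Affiliation of the symmetric operator}

In \cite[Section 4.3]{KS} the affiliation of $\Do$ is deduced, for constant coefficients, from the knowledge of one good extension. We prove it in general by approximating the hard wall with a high potential step.

\begin{theorem}\label{th:aff}
$D$ is a resolvent-affiliated $\Ab$-multiplier, and $\Do$ is an elliptic symmetric $\Ah$-multiplier with $q(\Do)=D$.
\end{theorem}

\begin{proof}
The bulk statement is essentially known, see \cite{LMR} and \cite[Theorem 4.2]{KS}. We give a direct argument. Let $G=(D+\imath)^{-1}$ and let $Q_\epsilon\in\Ab$ be the average of the unitaries $e^{-t\cdot\nabla_A}$ against a smooth mollifier of width $\epsilon$. As $G$ and $G^*$ map into $H^1_A$, we have $Q_\epsilon GQ_\epsilon\to G$ in norm. The kernel of $Q_\epsilon GQ_\epsilon$ is covariant, and it is jointly continuous because $G_\omega$ is strongly continuous. It decays rapidly off the diagonal because all iterated commutators of $G$ with the position operators are bounded. Hence $G\in\Ab$. The $Q_\epsilon$ form an approximate unit and $(D\pm\imath)Q_\epsilon\in\Ab$. So $G\Ab$ and $G^*\Ab$ are dense, and $D$ is affiliated by \cite[Lemma 2.6]{KS}.

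Let $R=(1+\Do^*\Do)^{-1}$, extended by zero to $x_d<0$. With $G_0=(1+D^2)^{-1/2}\in\Ab$ put
$$R_\lambda=(1+D^2+\lambda P_-)^{-1}=G_0(1+\lambda G_0P_-G_0)^{-1}G_0,\qquad\lambda>0 .$$
Both $R_\lambda$ and $DR_\lambda$ lie in $\Ai$. We claim that they converge in norm to $R$ and $\Do R$ as $\lambda\to\infty$. Let $\mathfrak q(\psi)=\|\psi\|^2+\|D\psi\|^2$. Then
\begin{align*}
\langle f,R_\lambda f\rangle&=\max_{\psi\in H^m_A}\big(2\,\mathrm{Re}\langle f,\psi\rangle-\mathfrak q(\psi)-\lambda\|P_-\psi\|^2\big),\\
\langle f,Rf\rangle&=\max_{\psi\in\Dom\Do}\big(2\,\mathrm{Re}\langle f,\psi\rangle-\mathfrak q(\psi)\big).
\end{align*}
In particular $R\le R_\lambda$. Take $\|f\|=1$ and $\psi=R_\lambda f$, so that $\mathfrak q(\psi)+\lambda\|P_-\psi\|^2\le1$. By interpolation, the $H_A^{m-1}$-norm of $\psi$ on $\{x_d<0\}$ is at most $C\lambda^{-1/2m}$.

Let $\eta_\epsilon(x_d)\in[0,1]$ be smooth, equal to $0$ for $x_d\le\epsilon/3$ and to $1$ for $x_d\ge2\epsilon/3$. Let $\tau_\epsilon=e^{-\epsilon\nabla_{d,A}}$, which shifts supports by $\epsilon$ in the direction of increasing $x_d$. Then $\psi'=\eta_\epsilon\tau_\epsilon\psi\in\Dom\Do$. The terms $(1-\eta_\epsilon)\tau_\epsilon\psi$ and $[D,\eta_\epsilon]\tau_\epsilon\psi$ involve at most $m-1$ derivatives of $\psi$, and only on $\{x_d<0\}$. Moreover $\tau_\epsilon^*D\tau_\epsilon-D$ is $O(\epsilon)$ as a map from $H^m_A$ to $L^2$. Hence
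$$\|\psi'-\psi\|\le C\epsilon+\lambda^{-1/2},\qquad\|D\psi'\|\le\|D\psi\|+C\epsilon+C_\epsilon\lambda^{-1/2m}.$$
Using $\psi'$ as a trial function gives $\limsup_\lambda\|R_\lambda-R\|\le C\epsilon$ for every $\epsilon$. So $R_\lambda\to R$. Expanding the form of $1+D^2+\lambda P_-$ on $R_\lambda f-Rf$ gives
$$\mathfrak q(R_\lambda f-Rf)\le\langle f,(R_\lambda-R)f\rangle,$$
so $DR_\lambda\to\Do R$ as well. Therefore $R$ and $\Do R$ lie in $\Ah$. Their images under $q$ are $(1+D^2)^{-1}$ and $D(1+D^2)^{-1}$.

Suppose that $x\in\Mm$ maps into $\Dom\Do$ and that $\Do x$ is bounded. Then $x=R^{1/2}b$ with a bounded operator $b$, and so
\begin{equation}\label{eq:hered}
x=\lim_{\delta\downarrow0}R(R+\delta)^{-1}x\ \in\ \overline{R\Ah}.
\end{equation}
This applies to $x=\eta_\epsilon GaP_+$ with $a\in\Ai$. These elements are dense in $\Ah$, because $G\Ai$ is dense in $\Ai$ and $\eta_\epsilon G\to P_+G$ by the one-dimensional Sobolev inequality. Thus $R\Ah$ and $R^{1/2}\Ah$ are dense. The identities $F(\Do)R^{1/2}=\Do R$ and $F(\Do)^*R=R^{1/2}\Do R$ now show that $F(\Do)\in\Mm$ and that $q(F(\Do))=F(D)$. By \cite[Lemma 2.4]{KS}, $\Do$ is a multiplier.
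\end{proof}

\subsection{Bulk-boundary correspondence}

From now on $D$ is invertible. Then $\|\Do\psi\|\ge\delta\|\psi\|$, since $\Do$ is a restriction of $D$. Theorem~\ref{th:main} follows from Theorem~\ref{th:aff}, Proposition~\ref{prop:crit}(ii) and Theorem~\ref{th:elliptic}.

For an interface, let $\Do$ instead be the direct sum of the restrictions to the two half-spaces. By Theorem~\ref{th:aff} it is an elliptic $\Ai$-multiplier. The operator $D$ itself is an invertible resolvent-affiliated extension, whose von Neumann unitary we call $u_T$. Theorem~\ref{th:elliptic} for the exact sequence with quotient $\Ab\oplus\Ab$ extends \cite[Theorem 4.15]{KS} to all matching conditions.

\begin{corollary}\label{cor:interface}
Let $\hat V$ be a bounded self-adjoint multiplier of $\Ai$ with invertible bulk limits $H_{V_\pm}$. The interface class of $\Do_u+\hat V$ exists if and only if $Z=-uu_T^*\Cc(e_+\hat Ve_+)$ is admissible, and then
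$$[\Do_u+\hat V]_1=\partial[H_{V_+}\oplus H_{V_-},D\oplus D]_0+\mu(Z).$$
\end{corollary}

We return to the half-space. Fix $\theta\in C_c^\infty([0,\infty))$ with $0\le\theta\le1$ and $\theta=1$ near $0$. The next statement shows that \eqref{eq:KS} cannot be extended unchanged to any further boundary condition.

\begin{corollary}
$\Do_u$ is resolvent-affiliated if and only if $\Do_u+\lambda\theta(x_d)$ has an edge class for every $\lambda\in\RM$.
\end{corollary}

\begin{proof}
By interior regularity \eqref{eq:hered} applies to $(1-\theta)e_+$, so $\pi(e_+\theta e_+)=\pi(e_+)$. The edge class therefore exists exactly when $\overline{\Cc(\lambda)}$ is not in the spectrum of $\pi(u)$ in the corner. These points fill the unit circle except for $1$. Now use Proposition~\ref{prop:crit}(i).
\end{proof}

\begin{remark}
The invertibility of $1+\pi(c_t)$ in Theorem~\ref{th:general} is automatic whenever $\Ho_t$ is a half-space restriction of $H_t$, elliptic or not. Indeed, $H_t$ is comparable to an invertible operator, so $\|\psi\|^2\le C\|H_t\psi\|^2+\langle\psi,a\psi\rangle$ for some $a\in\Ab$. Since $P_+aP_+\in\Ah$, Lemma~\ref{lem:char}(i) applies in $\Mm/\Ah$.

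That theorem covers in particular $H_t=D+tW$, where $W$ is a symmetric covariant differential operator of order less than $m$. Here $WG=\lim Q_\epsilon WG\in\Ab$, so the $H_t$ are comparable by \cite[Proposition 2.10]{KS}. The continuity of $F(H_t)$ follows from \cite[Proposition 2.2]{Lesch}. Finally $c_t=L_-(L_+^*L_+)^{-1}L_+^*$ with $L_\pm=(\Do+tW\pm\imath)R^{1/2}$, which is continuous in $t$.
\end{remark}

\subsection{Local boundary conditions in two dimensions}

Let $d=2$, with coordinates $(x,y)$, $y>0$, and write $p_x=-\imath\partial_x$, $p_y=-\imath\partial_y$. We fix $\omega$ and work in the corresponding representation. Let $\chi(x)$ be a smooth switch function increasing from $0$ to $1$. For $a\in\Ee$ and $\phi\in C_c(\RM)$ the operators $[\chi,a]$ and $\phi(x)a$ are compact. Hence
$$\ind[W]_1=\Ind\big(1+\chi(W-1)\big)$$
defines a homomorphism $K_1(\Ee)\to\ZM$ which does not depend on $\chi$. Put
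$$\sigma_e(\hat V)=\ind[\Do_u+\hat V]_1,\qquad\sigma_b(\hat V)=\ind\partial[H_V,D]_0 .$$
The averages of these integers over $\omega$ are the edge conductance and the relative Chern number, see \cite{KSB} and \cite[Theorem 5.1]{KS}. For translation-invariant operators, $\sigma_e$ is the spectral flow in the momentum $k=p_x$.

Let $d_m$ be the principal symbol of $D$. For $s=\pm1$ let $\Nn_s(x)\subset L^2(\RM_+,\CM^N)$ be the space of decaying solutions of
$$d_m(x,0;s,p_\tau)\varphi(\tau)=0 .$$
The real polynomial $\det d_m(x,0;s,\cdot)$ has degree $mN$ and no real root. So $\Nn_s(x)$ has dimension $n=mN/2$.

Let $\gamma\psi=(p_y^j\psi|_{y=0})_{0\le j<m}$ be the Cauchy data. For $\psi\in\Dom\Do^*$ they exist in $\mathcal D'(\RM)^{2n}$ and are determined by Green's formula
\begin{equation}\label{eq:green}
\langle\varphi,D\psi\rangle-\langle D\varphi,\psi\rangle=\langle\gamma\varphi,\Gg\gamma\psi\rangle,\qquad\varphi\in C_c^\infty(\RM\times[0,\infty),\CM^N).
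\end{equation}
Here $\Gg$ is a matrix of differential operators with a differential inverse \cite[Chapter 11]{Gr09}.

\begin{definition}
An affiliated extension $\hat H=\Do_u$ is \emph{local} if
$$\Dom\hat H=\{\psi\in\Dom\Do^*:B\gamma\psi=0\}$$
for some $n\times2n$ matrix $B$ of differential operators in $x$ with smooth coefficients. A \emph{continuous potential} is a self-adjoint $\hat V\in\Mm$ which acts by multiplication with a continuous matrix function on the closed half-plane.
\end{definition}

\begin{theorem}\label{th:local}
Let $\Do_u$ be local. For a dense set of points $x\in\RM$ there are subspaces $\Ff_s\subset\Nn_s(x)$ and Hermitian operators $h_s$ on $\Ff_s$, $s=\pm$, with the following properties.
\begin{enumerate}
\item[(i)] $\dim\Ff_++\dim\Ff_-\le mN/2$.
\item[(ii)] Let $\hat V$ be a continuous potential such that $\Do_u+\hat V$ is invertible modulo $\Ee$. Then the compression of $h_s+\hat V(x,0)$ to $\Ff_s$ is invertible. Let $\nu_s(\hat V)$ be the number of its negative eigenvalues.
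\item[(iii)] The integer $\sigma_e(\hat V)-\sigma_b(\hat V)+\nu_+(\hat V)-\nu_-(\hat V)$ is the same for all such $\hat V$.
\end{enumerate}
\end{theorem}

One should think of the eigenvalues of $h_\pm$ as the finite limits of edge bands at $k\to\pm\infty$. The proof has two parts. Near a generic boundary point, $u$ turns out to be pseudodifferential of order zero, however degenerate $B$ is. The index can then be computed near that point alone.

We write $\equiv$ for equality modulo compact operators. On an open interval $I$ we write $\sim$ for equality modulo smooth functions, or modulo smoothing operators. Pseudodifferential operators are properly supported. Put $\sE(a_j)_j=\theta(y)\sum_{j<m}(\imath y)^ja_j(x)/j!$, so that $\gamma\sE=1$. By the closed graph theorem, a continuous linear map whose values are locally smooth, or locally in $H^1$, becomes compact after a compactly supported cutoff. We need three further standard tools.

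\smallskip
\emph{(A) Regularity.} If $\psi$ and $D\psi$ are in $L^2$ near $I\times\{0\}$ and $\gamma\psi$ is smooth on $I$, then $\psi\in H^m_{\rm loc}$ near $I\times\{0\}$. To see this, extend $\psi-\sE\gamma\psi$ by zero, and use \eqref{eq:green} and interior regularity.

\smallskip
\emph{(B) Decay.} Let $\eta_L(y)$ be a cutoff rising from $0$ to $1$ on $[L,2L]$. For $\psi\in\Ran e_\pm$,
$$\|\eta_L\psi\|\le\|(D\pm\imath)\eta_L\psi\|=\|[D,\eta_L]\psi\|\le CL^{-1}\|\psi\|.$$
Consequently $e_\pm X$ is compact for every bounded $X$ whose values are supported in a fixed vertical strip and are $H^1$ on bounded sets. For $\varphi\in\Dom\Do$ we have $e_\pm\chi(\Do\mp\imath)\varphi=-e_\pm[D,\chi]\varphi$. So $e_\pm\chi(1-e_\pm)$ is compact, and $[\chi,e_\pm]\equiv0$ for all smooth $\chi(x)$ with $\chi'$ compactly supported.

\smallskip
\emph{(C) Poisson operators.} Choose unitaries $\kappa(x,s):\CM^n\to\Nn_s(x)$ depending smoothly on $x$. There are Poisson operators
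$$(K_\pm f)(x,y)=\frac1{2\pi}\int e^{\imath x\xi}k_\pm(x,\xi,y)\hat f(\xi)\,d\xi,\qquad k_\pm\sim\sum_{j\ge0}|\xi|^{\frac12-j}k_{\pm,j}(x,\sgn\xi,|\xi|y),$$
with $k_{\pm,0}=\kappa$ and all $k_{\pm,j}$ Schwartz in the last variable, such that $(D\pm\imath)K_\pm$ is smoothing. Indeed, the equations for the lower terms have the form $d_m(x,0;s,p_\tau)k_{\pm,j}=f_j$ with $f_j$ Schwartz. They are solved by extending $f_j$ to $\RM$ and applying the Fourier transform. We take $K_\pm$ properly supported, with values supported in $y\le1$.

We use the following rules of the calculus \cite{BdM}, \cite[Chapter 10]{Gr09}. The operators $K_\pm$ are pseudolocal and locally bounded on $L^2$. For $\phi\in C_c^\infty(\RM)$, the operators $\phi(K_+-K_-)$ and $[\phi,K_\pm]$ are compact. The trace $\Gamma_\pm=\gamma K_\pm$ is a classical pseudodifferential operator. For a smooth matrix function $V$, the operator $K_\pm^*VK_\pm$ is classical of order $0$ with principal symbol $\kappa^*V(x,0)\kappa$. After composing with $(K_\pm^*K_\pm)^{-1/2}$ we may assume $K_\pm^*K_\pm\sim1$.

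\smallskip
Inserting $\varphi=K_\pm f$ into \eqref{eq:green} gives
\begin{equation}\label{eq:KG}
\Gamma_\pm^*\Gg\gamma\psi\sim K_\pm^*(D\mp\imath)\psi,\qquad\Gamma_\pm^*\Gg\Gamma_\pm\sim\mp2\imath,\qquad\Gamma_\pm^*\Gg\Gamma_\mp\sim0 .
\end{equation}
In particular the square matrix $\Gamma=(\Gamma_+,\Gamma_-)$ has the left inverse $\frac{\imath}{2}(\Gamma_+,-\Gamma_-)^*\Gg$.

\begin{lemma}\label{lem:elim}
Every open interval contains an open interval $I$ on which the following hold.
\begin{enumerate}
\item[(i)] $\Gamma$ is invertible modulo smoothing operators.
\item[(ii)] There are matrices of differential operators $\sP$ and $\sQ$, of sizes $2n\times n$ and $n\times2n$, with $B\sP=0$ and $\sQ\sP=1$. For $\psi\in\Dom\hat H$ the distribution $(1-\sP\sQ)\gamma\psi$ lies in a fixed finite-dimensional space of smooth functions on $I$.
\item[(iii)] Write $\sP\sim\Gamma_+A_++\Gamma_-A_-$. Then $A_-$ is invertible modulo smoothing operators, and $Y=-A_+A_-^{-1}$ has order $0$ with $Y^*Y\sim1\sim YY^*$.
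\item[(iv)] The principal symbol $\su(x,s)$ of $Y$ satisfies $\operatorname{rank}(1-\su(x,+))+\operatorname{rank}(1-\su(x,-))\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We shrink $I$ finitely many times. We work with formal symbols having expansions in powers of $|\xi|^{1/2}$, and treat the two signs of $\xi$ separately. A scalar symbol either vanishes on $I$, or its leading coefficient has no zero on some subinterval, and there it is invertible. So Gaussian elimination works after shrinking. In particular, a matrix which has no nonzero null vector on any subinterval has at most as many columns as rows, and it becomes invertible if it is square. This proves (i).

In the same way, the Euclidean algorithm for differential operators works after shrinking. It gives a matrix $E$ of differential operators with a differential inverse such that $BE=(B_0,0)$. Here $B_0$ is in column echelon form, has at most $n$ columns, and its pivots have nowhere vanishing leading coefficients. The distributional solutions of $B_0a=0$ on $I$ are smooth and form a finite-dimensional space. Let $l\ge n$ be the number of zero columns. Let $\sP$ consist of the last $l$ columns of $E$, and $\sQ$ of the last $l$ rows of $E^{-1}$. This gives (ii), once we know that $l=n$.

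The functions $\sE\sP a$ with $a\in C_c^\infty(I)^l$ lie in $\Dom\hat H$. As $\hat H$ is symmetric, $\sP^*\Gg\sP=0$. By \eqref{eq:KG} this means $A_+^*A_+\sim A_-^*A_-$. Suppose that $A_-a=0$ for a column of symbols $a$. Then $(A_+a)^*(A_+a)=0$, so $A_+a=0$ by inspection of the leading term. Hence $a=\sQ\sP a=0$. Since $A_-$ has $n$ rows, we conclude that $l=n$ and that $A_-$ is invertible after shrinking. Now $Y^*Y\sim1$. This forces $Y$ to have order $0$ and unitary principal symbol, which proves (iii).

For (iv) we use that $\sP$ is differential. Let $\Lambda=\diag(\xi^{-j})_{0\le j<m}$. The entries of $\Lambda\sP$ are series $\sum_{j\le j_0}a_j(x)\xi^j$ with the same coefficients for both signs of $\xi$. Such series are closed under composition and inversion. Perform the following operations on the columns in turn. Shrink $I$ so that an entry of maximal order in the column is invertible. Multiply the column from the right by the inverse of that entry, and use it to clear the corresponding row in the other columns. The columns already treated keep order $\le0$. We arrive at $\Lambda\sP=\sP'E'$, where $\sP'$ has order $0$ and contains the $n\times n$ identity as a submatrix. The principal symbol of $\sP'$ does not depend on the sign of $\xi$. Its range is an $n$-dimensional space $L(x)\subset\CM^{2n}$.

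We have
$$\Lambda(\Gamma_--\Gamma_+Y)\sim\Lambda\sP A_-^{-1}=\sP'E'',\qquad E''=E'A_-^{-1}.$$
The left side has order $\frac12$, with principal symbol $|\xi|^{1/2}\gamma_s\kappa(1-\su(x,s))$, where $\gamma_s\varphi=((sp_\tau)^j\varphi(0))_j$. The matrix $E''$ consists of $n$ rows of the left side, so its order is at most $\frac12$. Hence $\gamma_s\kappa\Ran(1-\su(x,s))\subset L(x)$ for both signs $s$.

For $\varphi\in\Nn_s(x)$, the vector $\gamma_s\varphi$ is the Cauchy datum of $\varphi(s\tau)$. By homogeneity, this function solves the equation $d_m(x,0;1,p_\tau)\tilde\varphi=0$, and it decays as $\tau\to s\infty$. No nonzero solution decays at both ends. So the maps $\gamma_s$ are injective and $\gamma_+\Nn_+(x)\cap\gamma_-\Nn_-(x)=0$, which proves (iv).
\end{proof}

Fix a bounded interval $I$ as in the lemma and put $K=K_+$. The map $t\mapsto K\Op(t)K^*$, defined for $t\in C_c^\infty(I\times\{\pm\},M_n)$, extends to an injective $*$-homomorphism $\Phi$ from $C_0(I\times\{\pm\},M_n)$ into the Calkin algebra. If $1+t$ is invertible, the Noether--Gohberg--Krein formula gives
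\begin{equation}\label{eq:GK}
\Ind(1+\Phi(t))=\Wind\det(1+t(\cdot,-))-\Wind\det(1+t(\cdot,+)).
\end{equation}
We say that a bounded operator $X$ \emph{has symbol} $t$ if $[\chi,X]\equiv0$ whenever $\chi'\in C_c^\infty(I)$, and $\phi X$ represents $\Phi(\phi t)$ for all $\phi\in C_c^\infty(I)$. These operators form a $C^*$-algebra on which the symbol is a $*$-homomorphism. Elements of $\Ee$ have symbol $0$.

\begin{lemma}\label{lem:symbol}
The operators $e_\pm$ and $u_0$ have symbol $1$, and $u$ has symbol $\su$. For a continuous potential, $e_+\hat Ve_+$ has symbol $\kappa^*\hat V(x,0)\kappa$.
\end{lemma}

\begin{proof}
Let $\psi\in\Ran e_\pm$. By \eqref{eq:KG} and Lemma~\ref{lem:elim}(i) we have $\gamma\psi\sim\Gamma_\pm K_\pm^*\psi$ on $I$. So $\psi-K_\pm K_\pm^*\psi$ has smooth Cauchy data, and (A) and (B) give $\phi(1-KK^*)e_\pm\equiv0$. On $\Dom\Do^*$ we have $\|(1-e_\pm)\psi\|\le\|(\Do^*\pm\imath)\psi\|$, whence $(1-e_\pm)K\phi\equiv0$. Together these give $\phi e_\pm\equiv\phi KK^*$. With (B) this proves the claim for $e_\pm$, and hence for $u_0\in e_++\Ee$. The claim for $e_+\hat Ve_+$ follows from (C) by locally uniform approximation of $\hat V$.

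Now let $\psi=(\hat H+\imath)^{-1}f$ and $a=\sQ\gamma\psi$. Then $\gamma\psi\sim\sP a$, and \eqref{eq:KG} gives
\begin{equation}\label{eq:Apm}
A_+a\sim\tfrac{\imath}{2}K_+^*\Cc(\hat H)f,\qquad A_-a\sim-\tfrac{\imath}{2}K_-^*f .
\end{equation}
Hence $K_+^*\Cc(\hat H)f\sim YK_-^*f$ for all $f$, and equivalently $K_-^*\Cc(\hat H)^*f\sim Y^*K_+^*f$. Since $u=e_+\Cc(\hat H)$ and $u^*=e_-\Cc(\hat H)^*$, both $\phi u$ and $u\phi$ represent $\Phi(\phi\su)$.

It remains to show $[\chi,u]\equiv0$. Let $\chi_L$ and $\chi_R$ be smooth, equal to $1$ to the left and to the right of a compact subset of $I$ respectively, with supports separated by an interval $I_0\subset I$. By what we just proved, it suffices to show that $\chi_Lu\chi_R$ and $\chi_Ru\chi_L$ are compact. We treat the first operator; the second is analogous.

Let $\psi=(\hat H+\imath)^{-1}\chi_Rf$ and $a=\sQ\gamma\psi$. By the second relation in \eqref{eq:Apm}, $a$ is smooth on $I_0$. So is $\gamma\psi$, and $\psi$ is in $H^m_{\rm loc}$ near $I_0$ by (A). We may restrict $f$ to a closed subspace of finite codimension on which $\gamma\psi=\sP a$ holds exactly on $I$. Choose a smooth $\zeta(x)$ with $\zeta'\in C_c^\infty(I_0)$, equal to $1$ on the left and to $0$ on the right, and put
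$$\tilde\psi=\zeta\psi+\sE[\sP,\zeta]a .$$
Then $\tilde\psi\in\Dom\Do^*$. Its Cauchy data equal $\sP\zeta a$ on $I$, equal $\gamma\psi$ to the left of $\supp\zeta'$, and vanish to the right of it. So $\tilde\psi\in\Dom\hat H$. The function
$$\tilde f=(\hat H+\imath)\tilde\psi=[D,\zeta]\psi+(D+\imath)\sE[\sP,\zeta]a$$
is supported above $\supp\zeta'$ and is $H^1$ on bounded sets. By (B), $e_+\tilde\psi=\frac1{2\imath}(e_+-ue_-)\tilde f$ depends compactly on $f$. Modulo terms which are compact in $f$ we obtain
$$\chi_Lu\chi_Rf\equiv e_+\chi_L\Cc(\hat H)\chi_Rf=-2\imath\,e_+\chi_L\tilde\psi\equiv-2\imath\,\chi_Le_+\tilde\psi\equiv0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $x\in I$ and identify $\CM^n$ with $\Nn_s(x)$ through $\kappa$. Define $\Ff_s=\Ran(1-\su(x,s))$, and define $h_s$ by $\su(x,s)=\Cc(h_s)$ on $\Ff_s$. Then (i) is Lemma~\ref{lem:elim}(iv).

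Let $v$ be a Hermitian operator on $\Nn_s(x)$ and $z(v)=-\su\,\Cc(v)$. The kernel of $1+z(v)$ is isomorphic to the space of solutions of $(1+\su)\varphi=\imath v(1-\su)\varphi$. Put $\eta=(1-\su)\varphi\in\Ff_s$. The component of this equation in $\Ff_s$ says that $\eta$ is annihilated by the compression $h_s(v)$ of $h_s+v$. The other component determines $\varphi$ from $\eta$. Hence
\begin{equation}\label{eq:ker}
\dim\Ker(1+z(v))=\dim\Ker h_s(v).
\end{equation}
Let $\hat V_0,\hat V_1$ be two potentials as in (ii). Let $Z_t$ be the unitary of Theorem~\ref{th:main} for $(1-t)\hat V_0+t\hat V_1$. By Lemma~\ref{lem:symbol} it has symbol $z_t=z(v_t)$, where $v_t$ is the compression of the boundary value of that potential. For $j=0,1$ and small $\epsilon$ we have $g_\epsilon(Z_j)\in1+\Ee$, so $g_\epsilon(z_j)=1$ on $I$. With \eqref{eq:ker} this proves (ii).

Put $W_t=g_\epsilon(Z_t)g_\epsilon(Z_0)^*$. Then $W_0=1$ and $W_1\in1+\Ee$. By \eqref{eq:main},
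\begin{equation}\label{eq:W1}
(\sigma_e-\sigma_b)(\hat V_1)-(\sigma_e-\sigma_b)(\hat V_0)=\ind[W_1]_1 .
\end{equation}
Choose the switch function with $\chi'\in C_c^\infty(I)$, and let $\mathcal Q$ be the commutant of $\chi$ in the Calkin algebra. The rule $f\otimes X\mapsto f(\chi)X$ defines a unital $*$-homomorphism $\rho$ from $C([0,1],\mathcal Q)$ to the Calkin algebra. The path $W=(W_t)$ is a unitary in $C([0,1],\mathcal Q)$. It is connected to $1$ by the paths $(W_{\lambda t})_t$, so $\Ind\rho(W)=0$.

Write $W_t=1+t(W_1-1)+W_t'$. The path $W'$ vanishes at both ends, and $W_t'$ has symbol $g_\epsilon(z_t)-1$. Approximate $W'$ uniformly by sums $\sum_jf_j\otimes W'_{t_j}$ with $f_j\in C_c^\infty(0,1)$. As $f_j(\chi)\in C_c^\infty(I)$, we get $\rho(W')=\Phi(b)$ with
$$b(x,s)=g_\epsilon\big(z_{\chi(x)}(x,s)\big)-1 .$$
Since $(W_1-1)\Phi(b)=0$, it follows that $\rho(W)=(1+\chi(W_1-1))(1+\Phi(b))$. By \eqref{eq:GK},
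$$\ind[W_1]_1=-\Ind(1+\Phi(b))=\beta_+-\beta_-,$$
where $\beta_s$ is the winding number of the loop $t\mapsto\det g_\epsilon(z_t(x,s))$. It is independent of $x\in I$.

The number $\beta_s$ is the counterclockwise spectral flow of $z(v_t)$ through $-1$. It depends only on $v_0$ and $v_1$, since the Hermitian operators form a convex set. We compute it along the polygon with corners $v_0$, $v_0+\lambda$, $v_1+\lambda$, $v_1$, for large $\lambda$. By \eqref{eq:ker} there is no crossing on the middle segment. Along $v_0+\lambda'$ with increasing $\lambda'$ we have
$$-\imath z^*\partial_{\lambda'}z=2\big(1+(v_0+\lambda')^2\big)^{-1}>0 .$$
So all crossings are counterclockwise, and by \eqref{eq:ker} there are $\nu_s(\hat V_0)$ of them. The last segment contributes $-\nu_s(\hat V_1)$. Thus $\beta_s=\nu_s(\hat V_0)-\nu_s(\hat V_1)$, and \eqref{eq:W1} proves (iii).
\end{proof}

Theorem~\ref{th:intro-local} follows, because $0\le\nu_s\le\dim\Ff_s$.

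\section{Examples}\label{sec:examples}

In this section there is no magnetic field. An extension whose resolvent is a multiplier of $\Ee$ is affiliated to $\Ah$, because $u=e_+ue_-$ and $e_\pm\Ah\subset\Ee$. This applies to translation-invariant extensions whose fibers $\hat H(k)$ are norm-resolvent continuous.

\subsection{Flat bands of maximal multiplicity}\label{sec:flat}

Let $\sA=(p_x+\partial_y)^l$ on its maximal domain in the half-plane, and consider
$$\hat H=\sA^*\sA+1\quad(m=2l,\ N=1),\qquad\hat H=\begin{pmatrix}1&\sA^*\\ \sA&-1\end{pmatrix}\quad(m=l,\ N=2).$$
Both operators are local, with $n=l$. The boundary conditions are $\partial_y^j\sA\psi|_{y=0}=0$ and $\partial_y^j\psi_2|_{y=0}=0$ for $j<l$, respectively. For $l=1$ they are the $\bar\partial$-Neumann condition for the Laplacian and the zigzag condition for the Dirac operator. The fibers have constant form domain, respectively constant domain, and are norm-resolvent continuous.

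\begin{proposition}
For both operators $\sigma_e(0)=0$ and $\sigma_e(-2\theta(y))=-mN/2$, with the same bulk. Hence the bound in Theorem~\ref{th:intro-local} is attained whenever $mN$ is even.
\end{proposition}

\begin{proof}
The operator $\hat H$ is invertible, so $\sigma_e(0)=0$. The kernel of $\sA(k)=(k+\partial_y)^l$ is spanned by the functions $y^je^{-ky}$, $j<l$, if $k>0$, and is trivial otherwise. Its adjoint has domain $H_0^l(\RM_+)$ and satisfies $\|\sA(k)^*\varphi\|\ge|k|^l\|\varphi\|$. So $\hat H(k)$ has the eigenvalue $1$ with multiplicity $n$ for $k>0$, and all its other spectrum has modulus at least $|k|^m$.

As $k\to+\infty$ these eigenfunctions concentrate at $y=0$. Hence $n$ eigenvalues of $\hat H(k)-\lambda\theta$ tend to $1-\lambda$, and the rest of the spectrum tends to infinity. As $k\to-\infty$ the whole spectrum tends to infinity. Therefore the edge class exists for $\lambda=2$. All operators $\hat H(k)-\lambda\theta$ are Fredholm, since $\theta$ has compact support. Homotopy invariance of the spectral flow on the rectangle $[-k_0,k_0]\times[0,2]$, with $k_0$ large, gives $\sigma_e(-2\theta)=-n$. Direct sums of the two operators realize all pairs $(m,N)$ with $mN$ even.
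\end{proof}

\subsection{Bounded potentials}

Now let $\hat H=\sA^*\sA+1$ with $l=1$, and let $\Omega=\RM/2\pi\ZM$ with the action by translation in $x$. For continuous potentials with gapped positive bulk, $\sigma_e$ only takes the values $0$ and $-1$. We show that continuity up to the boundary cannot be dropped. The construction is motivated by Xia's theorem \cite{Xia} that Toeplitz operators with bounded symbols are dense in the Toeplitz algebra of the Bergman space. The proof does not use that theorem.

\begin{proposition}
For every $r\in\NM$ there is a bounded real function $\hat V$ with the following properties. It is $2\pi$-periodic in $x$, smooth for $y>0$ and zero for large $y$. It defines an element of $\Mm$, the operator $\hat H+\hat V$ is invertible modulo $\Ee$, and $\sigma_e(\hat V)=-r$.
\end{proposition}

\begin{proof}
The map $(Gf)(x,y)=(2\pi)^{-1/2}\int_0^\infty f(k)\sqrt{2k}\,e^{\imath kx-ky}dk$ is an isometry from $L^2(\RM_+)$ onto $\Ker\sA$. Let $S_c$ be the right shift by $c\in\NM_0$ on $L^2(\RM_+)$. For a function $b$ put
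$$L_c(b)=\sum_{j\ge0}S_{2^jc}\,b(2^{-j}k).$$
If $|b(k)|\le\delta\sqrt{k(k+c)}\,e^{-k/2}$, then $\|L_c(b)\|\le C_c\delta$ by Schur's test. If $b\in C_c(0,\infty)$, then every term of $GL_c(b)G^*$ lies in $\Ee$, and the sum is locally finite in $k$. So $GL_c(b)G^*$ is an element of $\Mm$ annihilated by $q$.

\emph{A nonlocal potential.} Choose a real $a\in C_c((1,4))$ with $\sum_{j\in\ZM}a(2^{-j}k)^2=1$ for $k>0$. Put $\vartheta(k)=\sum_{j\ge0}a(2^{-j}k)^2$, which is $0$ for $k\le1$ and $1$ for $k\ge4$. For $0\le\alpha<r$ let $c_\alpha=4(r+\alpha)$ and $s_\alpha=L_{c_\alpha}(a)$. The intervals $2^j(c_\alpha+1,c_\alpha+4)$ are pairwise disjoint, so
$$s_\alpha^*s_\beta=\delta_{\alpha\beta}\,\vartheta .$$
Let $\Sigma=\sum_\alpha s_\alpha s_\alpha^*$. Then $\Pi=G\vartheta G^*$ and $G\Sigma G^*$ are projections modulo $\Ee$, and $\vartheta\Sigma=\Sigma$. The operator $\hat H-2G\Sigma G^*$ acts as $1-2\Sigma$ on $\Ran G$ and is at least $1$ on the complement. Its edge unitary is therefore
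$$1+\sum_\alpha Gf(s_\alpha s_\alpha^*)G^*,\qquad f(\lambda)=-e^{\imath\pi\Theta(1-2\lambda)}-1,$$
where the summands are mutually orthogonal and $f$ vanishes near $0$ and $1$. Deforming $s_\alpha$ to $|s_\alpha|$ through the columns $(s_\alpha\cos t,|s_\alpha|\sin t)^{T}$ shows that each summand gives the class of $1+Gf(\vartheta)G^*$. The function $1+f(\vartheta(k))$ has winding number $-1$. So the edge index of $\hat H-2G\Sigma G^*$ is $-r$.

\emph{Approximation by a function.} In $s_\alpha s_\alpha^*$ only equal or adjacent levels $j$ interact. Hence $-2\Sigma$ is the real part of a finite sum of operators $L_c(b)$ with $b\in C_c(0,\infty)$. For $v\in C_c^\infty(0,\infty)$ the function $V_{c,v}=\sum_{j\ge0}e^{\imath2^jcx}v(2^jy)$ is bounded and smooth for $y>0$. The sum converges strictly in $\Mm$, since its tails are uniformly bounded and supported in shrinking strips. A direct computation gives
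$$G^*V_{c,v}G=L_c(b_v),\qquad b_v(k)=2\sqrt{k(k+c)}\int_0^\infty v(y)e^{-cy}e^{-2ky}dy .$$
By the Weierstrass theorem in the variable $e^{-k}$, the function $b(k)/(2\sqrt{k(k+c)})$ is within $\delta e^{-k}$ of a finite linear combination of the functions $e^{-jk}$, $j\ge1$. These are the transforms of point masses at $y=j/2$. Mollifying the point masses, we find $v$ with $|b_v-b|\le C\delta\sqrt{k(k+c)}\,e^{-k/2}$. Thus the real part $\hat V$ of a finite sum of functions $V_{c,v}$ satisfies
$$\|G^*\hat VG+2\Sigma\|<1 .$$

\emph{Homotopy.} Let $\hat H_{\rm Dir}$ be the Dirichlet realization, which is resolvent-affiliated \cite[Section 5.2]{KS}. By Section~\ref{sec:flat}, $\hat H^{-1}-\hat H_{\rm Dir}^{-1}-\Pi$ is a continuous compact-valued function of $k$ which vanishes at infinity. So $\pi(\hat H^{-1})=\pi(\Pi)$. Let $\hat V_t=(1-t)\hat V-2tG\Sigma G^*$. Then $q(\hat V_t)=0$, and $\pi((\hat H+\hat V_t)\hat H^{-1})=\pi(1+\hat V_t\Pi)$. This element is triangular. Its entry in the corner of $\pi(\Pi)$ is at distance less than $1$ from the self-adjoint unitary $\pi(\Pi-2G\Sigma G^*)$. So all $\hat H+\hat V_t$ are invertible modulo $\Ee$, and $\sigma_e(\hat V)=-r$.
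\end{proof}

\subsection{Three dimensions}

Add a coordinate $z$ along the boundary and let $L=-\partial_z^2+1+\cos z\ge0$. All gaps of this Mathieu operator are open \cite[Section XIII.16]{RS}. With $l=1$ consider
$$\hat H_\lambda=\sA^*\sA+1+L-\lambda\theta(y).$$
The bulk operator and the local boundary condition do not depend on $\lambda$. The edge algebra is $C_0(\RM)\otimes\mathcal B\otimes\KM$, where $\mathcal B=C(\RM/2\pi\ZM)\rtimes\RM$ and $K_0(\mathcal B)\cong\ZM$.

Suppose that $\lambda-1$ lies in the $j$-th gap of $L$. By Section~\ref{sec:flat}, the edge unitary of $\hat H_\lambda$ is $1$ plus an element of $C_0(\RM\times\spec L)\otimes\KM\subset\Ee$. Over a point $E\in\spec L$, its winding number in $k$ is $-1$ if $E<\lambda-1$ and $0$ otherwise. So under Bott periodicity $[\hat H_\lambda]_1$ is minus the class of the projection onto the first $j$ bands of $L$. These classes are distinct, since their traces per unit length are $j/2\pi$.

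Hence smooth potentials produce infinitely many edge classes for one bulk and one local boundary condition. In this example the flat band turns into a one-dimensional insulator at infinite momentum, and the term $\mu(Z)$ in \eqref{eq:main} records its gap label.

\begin{thebibliography}{99}

\bibitem{Bal} G.~Bal, A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems, arXiv:2610.05616 (2026).

\bibitem{BCLRS} J.-M.~Barbaroux, H.~D.~Cornean, L.~Le Treust, N.~Raymond, E.~Stockmeyer, Magnetic Dirac systems: violation of bulk-edge correspondence in the zigzag limit, Lett. Math. Phys. 114, 93 (2024).

\bibitem{BF} B.~Booss-Bavnbek, K.~Furutani, The Maslov index: a functional analytical definition and the spectral flow formula, Tokyo J. Math. 21, 1--34 (1998).

\bibitem{BdM} L.~Boutet de Monvel, Boundary problems for pseudo-differential operators, Acta Math. 126, 11--51 (1971).

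\bibitem{BR} V.~Bruneau, G.~Raikov, Spectral properties of harmonic Toeplitz operators and applications to the perturbed Krein Laplacian, arXiv:1609.08229 (2016).

\bibitem{GJT} G.~M.~Graf, H.~Jud, C.~Tauber, Topology in shallow-water waves: a violation of bulk-edge correspondence, Commun. Math. Phys. 383, 731--761 (2021).

\bibitem{Gr68} G.~Grubb, A characterization of the non-local boundary value problems associated with an elliptic operator, Ann. Scuola Norm. Sup. Pisa 22, 425--513 (1968).

\bibitem{Gr09} G.~Grubb, Distributions and Operators, Graduate Texts in Mathematics 252, Springer (2009).

\bibitem{GL} M.~J.~Gruber, M.~Leitner, Spontaneous edge currents for the Dirac equation in two space dimensions, Lett. Math. Phys. 75, 25--37 (2006).

\bibitem{Hat} Y.~Hatsugai, Chern number and edge states in the integer quantum Hall effect, Phys. Rev. Lett. 71, 3697--3700 (1993).

\bibitem{KSB} J.~Kellendonk, H.~Schulz-Baldes, Boundary maps for $C^*$-crossed products with $\RM$ with an application to the quantum Hall effect, Commun. Math. Phys. 249, 611--637 (2004).

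\bibitem{KS} J.~Kellendonk, T.~Stoiber, The role of self-adjoint extensions in the bulk-edge correspondence, arXiv:2510.01368 (2025).

\bibitem{LMR} M.~Lein, M.~M\u{a}ntoiu, S.~Richard, Magnetic pseudodifferential operators with coefficients in $C^*$-algebras, Publ. Res. Inst. Math. Sci. 46, 755--788 (2010).

\bibitem{Lesch} M.~Lesch, The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators, Contemp. Math. 366, 193--224 (2005).

\bibitem{PS} E.~Prodan, H.~Schulz-Baldes, Bulk and Boundary Invariants for Complex Topological Insulators, Springer (2016).

\bibitem{Pro} M.~Prokhorova, Family index for Fredholm extensions of semi-Fredholm operators, arXiv:2401.16060 (2024).

\bibitem{RS} M.~Reed, B.~Simon, Methods of Modern Mathematical Physics IV, Academic Press (1978).

\bibitem{Wahl} C.~Wahl, On the noncommutative spectral flow, arXiv:math/0602110 (2006).

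\bibitem{WN} S.~L.~Woronowicz, K.~Napi\'orkowski, Operator theory in the $C^*$-algebra framework, Rep. Math. Phys. 31, 353--371 (1992).

\bibitem{Xia} J.~Xia, Localization and the Toeplitz algebra on the Bergman space, J. Funct. Anal. 269, 781--814 (2015).

\end{thebibliography}

\end{document}
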